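\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\noindent{\bf Syst\`emes dynamiques / Dynamical systems}

\bigskip

\begin{center}
{\bf\Large On continued fractions with prescribed convergents\\[2pt]
and Ramanujan's conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let the real coefficients of the continued fraction
\begin{equation}\label{fr}
\cfrac{-a_1}{1-\cfrac{a_2}{1-\cfrac{a_3}{1-\dotsb}}}
\end{equation}
tend to a limit $a$. For $a<\frac14$ the fraction converges (Van Vleck [V]).
Ramanujan asserted that for $a>\frac14$ it never does (see [ABJL], p.~38),
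and Gill [G] confirmed this when $\sum|a_n-a|<\infty$. In general the
assertion is false. Lorentzen [L] gave a convergent fraction of elliptic
type with $a_n-a=O(1/n)$, and Tsygvintsev [Ts] gave explicit real ones for
countably many $a>\frac14$. Glutsyuk [Gl] proved that counterexamples exist
for every $a>\frac14$ and that Gill's condition is optimal. Short [S] then
gave simpler counterexamples for every $a>\frac14$.

Here Glutsyuk's theorem is proved by writing down one sequence (Theorem
\ref{main}). For $a=1/(4\cos^2\theta)$, it suffices to take for the $a_n$,
from some index on, the cross-ratios of four consecutive numbers
\[
x_n=\frac{\sin n\theta}{n^2\cos n\theta\pm n},
\]
the sign being that of $\cos n\theta$. The verification needs only the
formula for $\sin(\alpha-\beta)$ and the fact that a M\"obius map is
determined by its values at three points. The same method gives the
optimality of Gill's condition (Theorem \ref{opt}).
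\end{abstract}

\begin{center}
{\bf\large Sur les fractions continues \`a r\'eduites prescrites\\
et la conjecture de Ramanujan}
\end{center}

\noindent{\bf R\'esum\'e.} On red\'emontre deux th\'eor\`emes de Glutsyuk en
choisissant d'abord les r\'eduites de la fraction (\ref{fr}). Les
coefficients s'en d\'eduisent comme birapports.

\begin{center}{\bf\large Version fran\c caise abr\'eg\'ee}\end{center}

\noindent{\bf Th\'eor\`eme 1.1.} Chaque $a>\frac14$ est la limite de
coefficients r\'eels $a_n=a+O(1/n)$ qui rendent (\ref{fr}) convergente.

\smallskip
\noindent{\bf Th\'eor\`eme 1.2.} Soient $0<p<q/2$ des entiers,
$a=1/(4\cos^2\frac{\pi p}q)$, et $r_i>0$ une suite non sommable de limite
nulle. On peut rendre (\ref{fr}) convergente en ne modifiant, dans la suite
constante $a$, que les termes d'indices $qi+1$ et $qi+2$, chacun d'au plus
$ar_i$.

\section{Main results and plan of the note}

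\subsection{Main results}

Put $T_b(z)=-b/(1+z)$. The convergents of (\ref{fr}) are
\[
\tau_n=T_{a_1}\circ\dots\circ T_{a_n}(0).
\]
In both theorems all the $a_n$ are nonzero, and convergence means that
$\tau_n$ has a finite limit.

\begin{theorem}\label{main}
Every $a>\frac14$ is the limit of a real sequence $a_n$ for which
(\ref{fr}) converges. One can take $a_n=a+O(1/n)$.
\end{theorem}

\begin{theorem}\label{opt}
Let $p,q$ be integers with $0<p<q/2$, and let
$a=1/(4\cos^2\frac{\pi p}{q})$. Let $r_0,r_1,\dots$ be positive numbers with
$r_i\to0$ and $\sum r_i=\infty$. Then (\ref{fr}) converges for some real
sequence satisfying
\[
a_n=a\quad\text{for } n\not\equiv1,2 \pmod q,\qquad
|a_{qi+j}-a|\le ar_i\quad\text{for } i\ge0,\ j=1,2.
\]
\end{theorem}

These statements contain the two main results of [Gl], Theorems 1.1 and 1.2
there (for the second, take any $q\ge3$ and $p=1$). The extensions in [Gl]
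to other families of elliptic maps are not considered here.

\subsection{Plan of the proofs and earlier work}

The proof in [Gl] chooses the coefficients and then has to establish
convergence. For a rational rotation number of $T_a$ it constructs
hyperbolic perturbations of the identity and studies their infinite
composition. An irrational rotation number requires a second, inductive
construction. We go in the opposite direction: we choose a convergent
sequence and read off the coefficients. Convergence then holds by
construction, all $a$ are treated at once, and the only thing to check is
that $a_n\to a$.

The simplest earlier proof of Glutsyuk's theorem that I know of is Short's
[S]. I have seen only the abstracts of [S] and [L], so I cannot compare the
arguments step by step, and I claim no priority for the rate $O(1/n)$.

The coefficients are read off by the following form of a classical formula
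of D.~Bernoulli [B]. We write
\[
[z_1,z_2,z_3,z_4]=\frac{(z_2-z_1)(z_4-z_3)}{(z_3-z_1)(z_4-z_2)}.
\]

\begin{proposition}\label{ber}
Let $x_{-2},x_{-1},x_0,\dots$ be real numbers, any three consecutive ones
being distinct, and let $x_n\to0\ne x_{-1}$. Then (\ref{fr}) converges for
the nonzero coefficients
\begin{equation}\label{an}
a_n=[x_{n-3},x_{n-2},x_{n-1},x_n],\qquad n\ge1.
\end{equation}
\end{proposition}

\begin{proof}
The M\"obius map $M_n(z)=-[x_{n-2},x_{n-1},x_n,z]$ sends
$x_{n-2},x_{n-1},x_n$ to $-1,\infty,0$. The maps $M_{n-1}$ and
$T_{a_n}\circ M_n$ both send these three points to $\infty,0,-a_n$, so they
coincide. Hence $M_0=T_{a_1}\circ\dots\circ T_{a_n}\circ M_n$. Evaluating at
$x_n$ gives $\tau_n=M_0(x_n)\to M_0(0)$. This limit is finite because the
pole of $M_0$ is $x_{-1}$.
\end{proof}

From now on we write the given $a>\frac14$ as
\[
a=\frac1{4\cos^2\theta}=\frac{\sin^2\theta}{\sin^22\theta},
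\qquad 0<\theta<\frac\pi2.
\]

\begin{example}\label{tan}
Let $t_n=\tan(n\theta+\varphi)$, with $\varphi$ such that all $t_n$ are
finite. Then
\[
t_n-t_m=\frac{\sin(n-m)\theta}{\cos(n\theta+\varphi)\cos(m\theta+\varphi)}.
\]
So any three consecutive terms are distinct. The cosines cancel in the
cross-ratio, and $[t_{n-3},t_{n-2},t_{n-1},t_n]=a$ for all $n$.
\end{example}

Cross-ratios are invariant under scaling, so a slowly decreasing factor
should shrink this sequence to $0$ at little cost. In Section 2 the factor
is $1/n^2$, and the term $\pm n$ keeps the denominator away from zero. In
Section 3 the factor changes once per period.

\section{Arbitrary limits. Proof of Theorem \ref{main}}

For $n\ge1$ put
\[
v_n=n^2\cos n\theta\pm n,\qquad x_n=\frac{\sin n\theta}{v_n},
\]
with the sign $+$ if $\cos n\theta\ge0$ and $-$ otherwise. Then
$|v_n|\ge n$, so $|x_n|\le1/n$.

For indices $l<m$ among $n-3,\dots,n$ we have $v_l=n^2\cos l\theta+O(n)$,
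and likewise for $v_m$. Therefore
\begin{equation}\label{key}
v_lv_m(x_m-x_l)=v_l\sin m\theta-v_m\sin l\theta
=n^2\bigl(\sin(m-l)\theta+O(1/n)\bigr).
\end{equation}
Since $\sin\theta$ and $\sin2\theta$ are nonzero, there is an $N\ge1$ such
that any three consecutive terms of $(x_n)_{n\ge N}$ are distinct. Substitute
(\ref{key}) for the four differences in the cross-ratio. The factors $v$ and
$n^2$ cancel, leaving
\[
[x_{n-3},x_{n-2},x_{n-1},x_n]
=\frac{\sin^2\theta+O(1/n)}{\sin^22\theta+O(1/n)}=a+O(1/n).
\]
Finally, discard the terms before $x_N$ and set $x_n=n+4$ for $-2\le n<N$.
These numbers are distinct and greater than $1$, while $|x_n|\le1$ for
$n\ge N$. So Proposition \ref{ber} applies, and the coefficients (\ref{an})
are as required. \qed

\section{Limits with rational $\theta/\pi$. Proof of Theorem \ref{opt}}

Here $\theta=\pi p/q$. Put $\varphi=\pi/(4q)$ and
\[
y_n=\tan(n\theta+\varphi)-\tan\varphi,\qquad n\in\mathbb Z.
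\]
These numbers are finite, since $n\theta+\varphi$ is an odd multiple of
$\pi/(4q)$ and $\pi/2$ is an even one. They have period $q$. Also
$y_{-1}<y_0=0<y_1$, because $|\varphi\pm\theta|<\pi/2$. By Example
\ref{tan}, any three consecutive $y_n$ are distinct and any four have
cross-ratio $a$.

Let $\varepsilon_{-1}=1$ and $\varepsilon_i=\varepsilon_{i-1}/(1+r_i)$. For
$i\ge-1$ define
\[
x_n=\varepsilon_iy_n\quad\text{on the block}\quad qi\le n\le q(i+1).
\]
The two definitions at a common end of two blocks agree, as $y_{qi}=0$.
Since $\sum r_i=\infty$, we have $\varepsilon_i\to0$, and so
$x_n\to0\ne x_{-1}$. Three consecutive terms either belong to one block or
are $x_{qi-1}<0=x_{qi}<x_{qi+1}$. In both cases they are distinct. By
Proposition \ref{ber}, the fraction with coefficients (\ref{an}) converges.

If $n\not\equiv1,2\pmod q$, the indices $n-3,\dots,n$ lie in one block, so
$a_n=a$. For the remaining coefficients put
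\[
\lambda=\frac1{1+r_i},\qquad \mu=\frac{\lambda y_1-y_{-1}}{y_1-y_{-1}}.
\]
Comparing each cross-ratio below with its value $a$ at $\lambda=1$, we get
\begin{equation}\label{two}
a_{qi+1}=[y_{-2},y_{-1},0,\lambda y_1]=\frac{a\lambda}{\mu},\qquad
a_{qi+2}=[y_{-1},0,\lambda y_1,\lambda y_2]=\frac a\mu.
\end{equation}
Since $y_{-1}<0<y_1$, we have $\lambda\le\mu\le1$. Both coefficients thus
lie between $a/(1+r_i)$ and $a(1+r_i)$, hence within $ar_i$ of $a$. \qed

\begin{remark}
For odd $q$ the proof also works with $\varphi=0$, and then
$\mu=(1+\lambda)/2$. Taking $p=1$ and $r_i=4/(2i-1)$ for $i\ge1$ turns
(\ref{two}) into
\[
a_{qi+1}=a\,\frac{2i-1}{2i+1},\qquad a_{qi+2}=a\,\frac{2i+3}{2i+1}.
\]
Apart from the initial terms, these are the examples that Tsygvintsev [Ts]
obtained from Schur's algorithm.
\end{remark}

\section{Acknowledgements}

Proposition \ref{ber} is not new. Building a continued fraction from its
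convergents goes back to [B], and Bowman and Mc~Laughlin [BM] use this device
to produce fractions with several limits. On cross-ratios in this setting see
Thron [Th]. The idea of accumulating weak contractions whose multipliers have
product zero is taken from [Gl]. The pattern of two perturbed coefficients
per period comes from [Gl] and [Ts].

\section{Bibliography}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[ABJL] G.\,E.~Andrews, B.\,C.~Berndt, L.~Jacobsen, R.\,L.~Lamphere, The
continued fractions found in the unorganized portions of Ramanujan's
notebooks, Mem. Amer. Math. Soc. 99 (1992), no.~477.

[B] D.~Bernoulli, Disquisitiones ulteriores de indole fractionum
continuarum, Novi Comment. Acad. Sci. Imp. Petropol. 20 (1775).

[BM] D.~Bowman, J.~Mc~Laughlin, Continued fractions with multiple limits,
arXiv:math/0403027.

[G] J.~Gill, Infinite compositions of M\"obius transformations, Trans. Amer.
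Math. Soc. 176 (1973), 479--487.

[Gl] A.\,A.~Glutsyuk, On convergence of generalized continued fractions and
Ramanujan's conjecture, C. R. Math. Acad. Sci. Paris 341 (2005), 427--432;
arXiv:math/0412445.

[L] L.~Lorentzen, Divergence of continued fractions related to
hypergeometric series, Math. Comp. 62 (1994), 671--686.

[S] I.~Short, A counterexample to a continued fraction conjecture, Proc.
Edinb. Math. Soc. 49 (2006), 735--737.

[Th] W.\,J.~Thron, Continued fraction identities derived from the invariance
of the crossratio under l.f.t., Lecture Notes in Math. 1406, Springer, 1989,
124--134.

[Ts] A.~Tsygvintsev, On the convergence of continued fractions at Runckel's
points and the Ramanujan conjecture, arXiv:math/0412298; see also Ramanujan
J. 15 (2008), 407--413.

[V] E.\,B.~Van Vleck, On the convergence of algebraic continued fractions
whose coefficients have limiting values, Trans. Amer. Math. Soc. 5 (1904),
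253--262.

\endgroup

\end{document}
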